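# Soliton resolution and a self-similar core for the Wadati–Konno–Ichikawa equation with step-like weighted Sobolev initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We apply the $\bar\partial$-steepest descent method to the Wadati–Konno–Ichikawa (WKI) equation when the derivative of the initial datum lies in a weighted Sobolev space. The limits $q_\pm$ at $\pm\infty$ are arbitrary, and nothing is assumed about the spectrum. At nonzero velocities outside a compact null set, the solution in parametric form is a multi-soliton plus an explicit $t^{-1/2}$ term, with error $O(t^{-1}\log t)$. Near velocity zero it converges to the self-similar solution determined by $q_\pm$ at the rate $t^{-1/2}\log t$, and this rate is attained. Without spectral singularities, the resolution is uniform on the whole line and gives a criterion for blow-up or eventual regularity.

**Keywords:** WKI equation; step-like data; spectral singularities; $\bar\partial$-steepest descent method; soliton resolution.

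## 1. Introduction

The focusing nonlinear Schrödinger (NLS) equation
$$iu_t+u_{yy}+2|u|^2u=0\tag{1.1}$$
is the basic model for weakly nonlinear wave envelopes. An integrable model that saturates at large amplitude was found by Wadati, Konno and Ichikawa [1]:
$$iq_t+\Big(\frac{q}{\sqrt{1+|q|^2}}\Big)_{xx}=0.\tag{1.2}$$
It also governs the slope of a vortex filament that is a graph over the $x$-axis [2]. Small data give global solutions, whereas a soliton may have infinite slope [3, 4].

In this work we study (1.2) with initial data in
$$\mathcal D=\{q_0:\ q_0'\in H^1(\mathbb R),\ x^2q_0'\in L^2(\mathbb R)\}.$$
Such data have limits $q_\pm$ at $\pm\infty$, on which we place no restriction.

Long-time analysis of integrable equations rests on the steepest descent method of Deift and Zhou [5] and its $\bar\partial$ version [6, 7]. Borghese, Jenkins and McLaughlin [8] used the latter to prove soliton resolution for (1.1) with generic data. They remarked that their result should persist in cones avoiding the spectral singularities.

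The closest work is that of Li, Tian and Yang [9]. They consider $q_0\in W^{2,1}\cap H^{2,2}\subset\mathcal D$, so $q_\pm=0$, and assume finitely many simple eigenvalues and no spectral singularities. In a space-time cone they obtain solitons and a $t^{-1/2}$ term with error $O(t^{-3/4})$. (The last theorem of the preprint displays $O(t^{-1})$, but its abstract and proof give $O(t^{-3/4})$.) Their formula has a factor that is singular at velocity zero. In [10] they treat $|q_+|=|q_-|\ne0$ with the same spectral assumption and error. Schwartz data are studied in [11] and, for the related Heisenberg equation without solitons, in [12].

The self-similar filaments were classified by Gutiérrez, Rivas and Vega [13], and their stability as $t\to0$ was studied by Banica and Vega [14]. That smoothed steps approach them as $t\to\infty$ was observed numerically in [15]. We know of no earlier proof.

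Our results improve [9, 10] in three ways.

1. **The spectral assumption is removed and the error is reduced** (Theorem 8.1). Multiple eigenvalues, infinitely many eigenvalues and spectral singularities are allowed. At every nonzero velocity that does not belong to a spectral singularity, the error is $O(t^{-1}\log t)$.
2. **A self-similar core is identified** (Theorem 8.2). Every datum in $\mathcal D$ converges near velocity zero to the self-similar solution with limits $q_\pm$, at a rate that is optimal in general.
3. **The resolution holds on the whole line, in the variable $x$** (Theorem 8.3). Here we do exclude spectral singularities. We also obtain a criterion for the solution to be single-valued at large times.

We use the classical correspondence between filaments and (1.1) [16–18]. Following an idea of Zhou [19] and of Bilman and Miller [20], we bypass the zeros of the scattering coefficient by means of an entire fundamental solution. Specifically, we extend the Jost *vectors* off the real axis, in place of the reflection coefficient. This gives a $\bar\partial$-problem with no jump, whose coefficient stays bounded at the spectral singularities.

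**Organization of the rest of the work**

Sections 2 and 3 contain the spectral analysis. Sections 4 and 5 derive the $\bar\partial$-problem, Section 6 constructs its model solution, and Section 7 estimates the error. The theorems are obtained in Section 8. The appendices treat the two model problems and some integrals. We take $t\to+\infty$; negative times follow from $q\mapsto\bar q(x,-t)$.

## 2. The spectral analysis of the WKI equation

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, $\sigma_+=\begin{pmatrix}0&1\\0&0\end{pmatrix}$, $\sigma_-=\sigma_+^T$ and $h^{\sigma_3}=\operatorname{diag}(h,h^{-1})$. Traceless Hermitian matrices are identified with vectors in $\mathbb R^3$.

### 2.1. The parametric solution

Put $\Phi=\sqrt{1+|q|^2}$ and
$$S=\begin{pmatrix}n&m\\ \bar m&-n\end{pmatrix}=\frac1\Phi\begin{pmatrix}1&q\\ \bar q&-1\end{pmatrix},$$
and let $S_\pm$ correspond to $q_\pm$. At $t=0$ use the arclength $y=\int_0^x\Phi\,dx$. Choose $F(0)\in SU(2)$ with $FSF^{-1}=\sigma_3$ at $y=0$, and solve $F_y=\frac12FSS_y$. Then $FSF^{-1}\equiv\sigma_3$ and $F_yF^{-1}=u_0\sigma_+-\bar u_0\sigma_-$, where $u_0\in H^1$ and $y^2u_0\in L^2$.

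Equation (1.1) has a unique global solution $u$ with datum $u_0$. It is continuous in $H^1\cap L^2(y^2dy)$ [21], hence in $L^1$. With $U=u\sigma_+-\bar u\sigma_-$, let $\Psi(y,t;z)$ solve the Lax pair
$$\Psi_y=(-iz\sigma_3+U)\Psi,\qquad \Psi_t=\big(-2iz^2\sigma_3+2zU+i\sigma_3(U_y-U^2)\big)\Psi,\tag{2.1}$$
with $\Psi(0,0;z)=F(0)$. The matrix $\Psi$ is entire in $z$ and lies in $SU(2)$ for real $z$. Define, for all $(y,t)$,
$$S=\Psi^{-1}\sigma_3\Psi\big|_{z=0},\qquad X=i\Psi^{-1}\Psi_z\big|_{z=0}.\tag{2.2}$$

**Proposition 2.1.** *We have $X_y=S$ and $X_t=iSS_y$. On any time interval where $\inf_yn>0$, the formulas $q=m/n$, $x=X_{11}$ define a solution of (1.2). The solution with datum $q_0$ in the class $q\in C_tL^\infty$, $q_x\in C_tH^1$ is this one. Its lifespan $T_*$ is the first time at which $\inf_y n=0$.*

*Proof.* By (2.1), at $z=0$ we have $X_y=S$ and $X_t=2i\Psi^{-1}U\Psi=iSS_y$. As a function of $(x,t)$, the entry $w=X_{12}$ therefore satisfies $w_x=m/n$ and $w_t=im_x$, which gives (1.2). Conversely, a solution in the stated class gives a solution of (1.1) in $C_tH^1$ by the arclength parametrization and the Hasimoto transform [16, 17]. That solution is unique. ∎

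We call $(S,X)$ the parametric solution. It describes the filament even when the filament is not a graph.

### 2.2. The Jost vectors

Let $\theta=zy+2z^2t$. We use the following standard facts [22, 23]. There are vectors $f_\pm(z)$, independent of $(y,t)$, analytic in $\mathbb C^+$ and continuous on $\overline{\mathbb C^+}$, such that
$$\Psi f_-e^{i\theta}\to e_1\quad(y\to-\infty),\qquad \Psi f_+e^{-i\theta}\to e_2\quad(y\to+\infty).$$
For fixed $(y,t)$ these two functions are bounded in $z\in\overline{\mathbb C^+}$ and have the same limits as $z\to\infty$. On $\mathbb R$ we have $|f_\pm|=1$.

Put $a=\det(f_-,f_+)$. Its zeros in $\mathbb C^+$ are the eigenvalues $z_k$, repeated according to multiplicity. Its real zeros, the spectral singularities, form a set $\mathcal Z_0$.

## 3. The scattering maps

Write $C_b^{1,1/2}$ for the bounded functions on $\overline{\mathbb C^+}$ whose first derivatives are bounded and uniformly Hölder of order $1/2$.

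**Proposition 3.1.** *We have $f_\pm\in C_b^{1,1/2}$. There are vectors $g_\pm\in C_b^{1,1/2}$ such that $G_+=(g_+,f_+)$ and $G_-=(f_-,g_-)$ have determinant one, lie in $SU(2)$ on $\mathbb R$, and satisfy*
$$\bar\partial g_\pm=-\kappa_\pm f_\pm,\qquad |\kappa_\pm(z)|\lesssim\min(1,|z|^{1/2}).\tag{3.1}$$

*Proof.* The $k$-th term of the Volterra series for $F(0)f_+$ is an integral over $0<y_1<\dots<y_k$. Its integrand is a product of values of $u_0$ or $-\bar u_0$ with $e^{2iz\ell}$, where $0\le\ell\le y_k$. Summing the series bounds $f_+'$ by a multiple of $\|yu_0\|_1$. It bounds the increments of $f_+'$ over a distance $h$ by a multiple of
$$\int|y|\min(1,h|y|)\,|u_0|\,dy\lesssim h^{1/2}\|y^2u_0\|_2 .$$
The same holds for $f_-$.

The vectors $f_\pm$ never vanish and $|f_\pm|\to1$ at infinity, so $|f_\pm|\gtrsim1$. Take $g_\pm=\mp f_\pm^\perp$, where $v^\perp=(-\bar v_2,\bar v_1)^T/|v|^2$. Applying $\bar\partial$ to $\det G_\pm=1$ shows that $\bar\partial g_\pm$ is a multiple of $f_\pm$, with a bounded Hölder coefficient. Finally, add to $g_\pm$ the vector $-2i\kappa_\pm(0)(\operatorname{Im}z)\psi(z)f_\pm$, where $\psi$ is a cutoff equal to one near $0$. This makes $\kappa_\pm(0)=0$ and changes nothing on $\mathbb R$. ∎

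Define $b,c\in C_b^{1,1/2}$ by
$$f_-=ag_++bf_+,\qquad f_+=ag_-+cf_-.\tag{3.2}$$
Then (3.1) gives the key identities
$$\bar\partial b=a\kappa_+,\qquad \bar\partial c=a\kappa_-.\tag{3.3}$$
On $\mathbb R$ we have $c=\bar b$ and $|a|^2+|b|^2=1$. Put
$$r=\frac ba,\qquad \nu=\frac1\pi\log|a|=-\frac1{2\pi}\log(1+|r|^2)\ \text{ on }\mathbb R .$$
For real $z$, $\Psi G_\pm e^{i\theta\sigma_3}\to I$ as $y\to\pm\infty$. Hence $S_\pm=G_\pm(0)\sigma_3G_\pm(0)^{-1}$.

**Proposition 3.2.**

(a) *$\mathcal Z_0$ is a compact null set. The eigenvalues are bounded and accumulate only on $\mathcal Z_0$. Moreover $\sum\operatorname{Im}z_k<\infty$ and*
$$a(z)=\prod_k\frac{z-z_k}{z-\bar z_k}\exp\Big(-i\int_{\mathbb R}\frac{d\mu(s)}{s-z}\Big),\tag{3.4}$$
*where $\mu\le0$ is a finite measure equal to $\nu\,ds$ off $\mathcal Z_0$.*

(b) *$a(i\eta)\ne0$ for all $\eta\ge0$. Also, $b(0)=0$ if and only if $q_+=q_-$.*

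(c) *The initial curve $X(\cdot,0)$ has two asymptotes. They are skew lines if and only if $\nu'(0)\neq0$.*

*Proof.* (a) The function $a$ is continuous on $\overline{\mathbb C^+}$, bounded by one, and tends to one at infinity. Since $u_0\in L^1\cap L^2$, the Volterra series gives $a(iR)=1+O(1/R)$. Now use the canonical factorization in $H^\infty$ [24, Chapter II]. Boundedness of $R\log|a(iR)|$ excludes an exponential factor and makes the sum and the measure finite.

(b) On $\mathbb R$,
$$4|a|^2-2=\operatorname{tr}\big(G_+\sigma_3G_+^{-1}\,G_-\sigma_3G_-^{-1}\big).\tag{3.5}$$
Thus $b(0)=0$ means $S_+=S_-$. Likewise $a(0)=0$ means $S_+=-S_-$, which is impossible because $n_\pm>0$.

If $a(i\eta)=0$ with $\eta>0$, then at $t=0$ the vector $\phi=F^{-1}\Psi f_-(i\eta)$ decays at both ends and solves $\phi_y=\eta S\phi$. But $(\phi^*\sigma_3\phi)_y=2\eta n|\phi|^2>0$, a contradiction.

(c) Since $yu_0\in L^1$, the limit $\Psi G_\pm e^{izy\sigma_3}\to I$ may be differentiated in $z$. So $X(y,0)=yS_\pm+C_\pm+o(1)$, with $C_\pm=-iG_\pm'(0)G_\pm(0)^{-1}$. The derivative of (3.5) at $0$ is $i\operatorname{tr}\big((C_+-C_-)[S_+,S_-]\big)$, which is nonzero exactly for skew lines. ∎

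## 4. Conjugation

The stationary point of $\theta$ is $z_0=-y/(4t)$, and
$$|e^{2i\theta}|=e^{-8t\operatorname{Re}(z-z_0)\operatorname{Im}z}.$$
Fix $\xi\in[-\infty,\infty]\setminus\mathcal Z_0$. Let $a_\xi$ be the product of the finitely many Blaschke factors in (3.4) with $\operatorname{Re}z_k=\xi$. All other zeros of $a$ in $\overline{\mathbb C^+}$ stay a positive distance from that line.

Write $\varphi=\arg(z-z_0)$. We can therefore choose small $\epsilon,d>0$ and a closed interval $\mathcal I$ around $\xi$ (a half-line if $\xi=\pm\infty$) such that, for all $z_0\in\mathcal I$:

- the zeros of $a_\xi$ lie in $|\varphi-\pi/2|<\epsilon/2$, and all other zeros of $a$ lie in $|\varphi-\pi/2|>3\epsilon$;
- $|a|\gtrsim1$ where $|z-z_0|\le d$ and where $\epsilon\le|\varphi-\pi/2|\le2\epsilon$.

We also require $0\notin\mathcal I$ if $\xi\neq0$, and $\mathcal I\subset[-d/2,d/2]$ if $\xi=0$. From now on $z_0\in\mathcal I$, $t$ is large, and constants depend only on $q_0$ and these choices. Define
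$$\delta(z)=\prod_{\operatorname{Re}z_k<\xi}\frac{z-z_k}{z-\bar z_k}\exp\Big(-i\int_{-\infty}^{z_0}\frac{d\mu(s)}{s-z}\Big).\tag{4.1}$$

**Proposition 4.1.**

(a) *In $\mathbb C^+$ we have $|a|\le|\delta|\le1$, and $\delta(z_0+iR)\to1$ as $R\to\infty$. The function $\delta$ continues analytically across $(z_0,\infty)$ and has modulus one there. The same is true of $a/\delta$ on $(-\infty,z_0)$.*

(b) *There is a unimodular number $\delta_0=\delta_0(z_0)$ such that, with $\delta^{pc}(z)=\delta_0(z-z_0)^{-i\nu(z_0)}$,*
$$\omega(z):=\frac{\delta^{pc}(z)}{\delta(z)}=\exp\big[i\nu'(z_0)(z-z_0)\log(z-z_0)+\ell(z)\big]\tag{4.2}$$
*for $z\in\overline{\mathbb C^+}$ with $|z-z_0|\le d/2$. Here $\ell(z_0)=0$ and $|\ell'|\lesssim1$.*

*Proof.* Part (a) follows by comparing (4.1) with (3.4).

For (b), the zeros and the measure outside $[z_0-d,z_0]$ contribute a factor whose logarithmic derivative is bounded near $z_0$. On that interval write $\nu(s)=\nu(z_0)+\nu'(z_0)(s-z_0)+\nu_1(s)$. The first two terms integrate explicitly. The function $\nu_1$, extended by zero to the right, is $C^{1,1/2}$ near $z_0$, and so is its Cauchy integral by the Plemelj–Privalov theorem. Finally, $|\delta_0|=1$ by (a). ∎

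## 5. Continuous extension to a $\bar\partial$-problem

Let $\chi$ be smooth, equal to $1$ on $[0,\frac\pi2-2\epsilon]$ and to $0$ on $[\frac\pi2-\epsilon,\pi]$. Put $\chi_1=\chi(\varphi)$ and $\chi_2=\chi(\pi-\varphi)$. Define
$$N(z)=\Psi\Big(\frac{f_--\chi_1bf_+}{a},\ f_+-\chi_2cf_-\Big)\,\delta^{\sigma_3}e^{i\theta\sigma_3},\qquad z\in\mathbb C^+,\tag{5.1}$$
and extend it by $N(z)=\sigma_2\overline{N(\bar z)}\sigma_2$. Every matrix defined below on $\mathbb C^+$ is extended by this rule.

By (3.2), the division by $a$ cancels in the two outer sectors:
$$N=\Psi He^{i\theta\sigma_3},\qquad H=\begin{cases}G_+\delta^{\sigma_3}&\text{where }\chi_1=1,\\ G_-(\delta/a)^{\sigma_3}&\text{where }\chi_2=1.\end{cases}\tag{5.2}$$

At a zero $z_k$ of $a_\xi$, let $b_k(z)$ be the quotient of corresponding components of $f_-$ and $f_+$, using a component of $f_+$ that does not vanish at $z_k$. Then $(f_--b_kf_+)/a$ is analytic at $z_k$, and $b_k(z_k)\ne0$.

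**Proposition 5.1.** *The matrix $N$ has the following properties.*

- *$\det N=1$, and $N(z_0+iR)\to I$ as $R\to\infty$.*
- *For fixed $(y,t)$, $N$ is continuous except at $z_0$, the zeros of $a_\xi$ and their conjugates. It is bounded away from these zeros and conjugates.*
- *At each zero $z_k$ of $a_\xi$,*
$$N\Big(I-\frac{b_k}{a}\delta^2e^{2i\theta}\sigma_-\Big)\ \text{ is analytic.}\tag{5.3}$$
- *Away from its poles $\bar\partial N=NW$, where in $\mathbb C^+$*
$$W=-(\chi_1\kappa_++r\bar\partial\chi_1)\,\delta^2e^{2i\theta}\sigma_--\Big(\chi_2\kappa_-+\frac ca\bar\partial\chi_2\Big)\Big(\frac a\delta\Big)^2e^{-2i\theta}\sigma_+ .\tag{5.4}$$

*Proof.* The determinant is one because $\chi_1\chi_2=0$. The limit follows from Section 2.2 and Proposition 4.1.

In (5.2), $\delta$ has no zeros in the right sector and $a/\delta$ has none in the left sector. Also $N\in SU(2)$ on $\mathbb R\setminus\{z_0\}$, so the reflection creates no jump. In the remaining sector, $a$ vanishes only at the zeros of $a_\xi$. Boundedness for large $z$ follows from (5.1), because $\chi_1e^{2i\theta}$, $\chi_2e^{-2i\theta}$, $1/a$ and $\delta^{\pm1}$ are bounded there.

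Condition (5.3) is the defining property of $b_k$. Differentiating (5.1) and using (3.3) gives (5.4). ∎

In (5.4), $1/a$ occurs only on the support of $\bar\partial\chi_j$, where it is bounded. This is why no spectral assumption is needed.

## 6. Constructing the model solution

### 6.1. Outer model

**Riemann–Hilbert Problem 6.1.** Find a rational matrix $M(z)=\sigma_2\overline{M(\bar z)}\sigma_2$ with $M(\infty)=I$, having poles only at the zeros of $a_\xi$ and their conjugates, and satisfying (5.3) in place of $N$.

By Appendix B, $M$ exists uniquely, has determinant one, is unitary on $\mathbb R$, and is bounded away from its poles uniformly in $(y,t)$. If $a_\xi=1$, in particular if $\xi=0$, then $M=I$. We put $K=M(z_0)$.

### 6.2. Local model near the phase point

Put
$$\zeta=\sqrt{8t}\,(z-z_0),\qquad e^{i\lambda}=\delta_0\,(8t)^{i\nu(z_0)/2}e^{-2itz_0^2},\qquad \rho=r(z_0)e^{2i\lambda}.$$
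Then $\delta^{pc}e^{i\theta}=e^{i\lambda}\zeta^{-i\nu(z_0)}e^{i\zeta^2/4}$. The parabolic cylinder matrix $P=P(\zeta;\rho)$ of Appendix A is bounded and has determinant one. As a function of $z$ it solves $\bar\partial P=PW^{pc}$, where in $\mathbb C^+$
$$W^{pc}=-r(z_0)\bar\partial\chi_1\,(\delta^{pc}e^{i\theta})^2\sigma_--c(z_0)a(z_0)\bar\partial\chi_2\,(\delta^{pc}e^{i\theta})^{-2}\sigma_+ .\tag{6.1}$$
Moreover $P=I+P_1/\zeta+O(\zeta^{-2})$, with
$$P_1=-i\begin{pmatrix}0&\beta\\ \bar\beta&0\end{pmatrix},\qquad \beta=\frac{e^{3\pi i/4+\pi\nu/2}\,\Gamma(1+i\nu)}{\sqrt{2\pi}}\,\bar\rho,\qquad \nu=\nu(z_0).\tag{6.2}$$
Here $|\beta|^2=-\nu$. We put $Q=KPK^{-1}$.

### 6.3. The self-similar solution

Let $Y_\pm(\zeta;\rho)$ be the entire matrices in (A.3), and put $\tilde G_+=G_+$ and $\tilde G_-=G_-a^{-\sigma_3}$. By (3.2), on $\mathbb R$ near $0$,
$$\tilde G_+=(f_-/a,f_+)(I-r\sigma_-),\qquad \tilde G_-=(f_-/a,f_+)\Big(I-\frac{\bar r}{1+|r|^2}\sigma_+\Big).$$
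Hence the matrix $Y=Y_\pm(\zeta;r(0))\,\tilde G_\pm(0)^{-1}$ is the same for both signs. Define
$$S^{ss}=Y^{-1}\sigma_3Y,\qquad X^{ss}=i\sqrt{8t}\,Y^{-1}Y'\qquad\text{at }\zeta=y/\sqrt{2t}.\tag{6.3}$$

Equation (A.1) gives $X^{ss}_y=S^{ss}$, $X^{ss}_t=iS^{ss}S^{ss}_y$ and $|S^{ss}_y|=\sqrt{2|\nu(0)|/t}$. By (A.5), $S^{ss}=S_\pm+O(\sqrt t/|y|)$ for $\pm y>0$. This is the self-similar filament of [13].

It depends only on $q_\pm$. Indeed, $S_\pm$ determine $(f_-/a,f_+)(0)$ up to a diagonal unitary factor, and by (A.4) such a factor only multiplies $Y$ on the left by a diagonal matrix. If $q_+=q_-$, then $S^{ss}$ is constant.

## 7. Pure $\bar\partial$-problem

Define $E$ by
$$N=EQM.\tag{7.1}$$
Since $N$ and $M$ both satisfy (5.3), $E$ has no poles. It is bounded for fixed $(y,t)$, tends to $I$ along $z_0+i\mathbb R_+$, and solves
$$\bar\partial E=E\Delta,\qquad \Delta=Q\big(MWM^{-1}-KW^{pc}K^{-1}\big)Q^{-1}.$$

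**Proposition 7.1.** *For all $z\neq z_0$,*
$$|E(z)-I|\lesssim\frac{\log(t+t|z-z_0|)}{\sqrt t+t|z-z_0|}.\tag{7.2}$$
*If $|y|\ge\sqrt t$, the derivative along $\mathbb R$ satisfies*
$$|E_z(0)|\lesssim\frac{t\log(t+|y|)}{y^2}+|y|^{-1/2}.\tag{7.3}$$
*If $\xi\ne0$, then at $z=0$*
$$\big|\operatorname{tr}(\sigma_3N^{-1}E_zQM)\big|\lesssim t^{-1}\log t.\tag{7.4}$$

*Proof.* Write $s-z_0=p+iv$. The support of $\Delta$ lies in $|v|\le|p|\cot\epsilon$, where $M^{\pm1}$ is bounded and $M(s)-K=O(|s-z_0|)$. On the support of $\bar\partial\chi_j$ we have $|\bar\partial\chi_j|\lesssim|s-z_0|^{-1}$ and $|pv|\gtrsim|s-z_0|^2$. Compare (5.4) with (6.1), using (4.2) and the Lipschitz continuity of $a,b,c$. For some $c_1>0$ this gives
$$|\Delta(s)|\lesssim\min(1,|s|^{1/2})\,e^{-8t|pv|}+\log\big(2+|s-z_0|^{-1}\big)e^{-c_1t|s-z_0|^2}.$$
The second term is present only on the support of $\bar\partial\chi_j$.

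Rescale $s-z_0$ by $\sqrt t$ and apply Lemma C.1. We find that $\iint|\Delta|\,|s-z|^{-1}dA$ is bounded by the right side of (7.2), which is $O(t^{-1/2}\log t)$ uniformly in $z$. Liouville's theorem gives
$$E(z)=I-\frac1\pi\iint\frac{E\Delta}{s-z}\,dA .$$
Hence $\|E\|_\infty\le2$ for large $t$, and (7.2) follows.

Near $s=0$ we have $\Delta/s\in L^3$, so $E_z(0)=-\pi^{-1}\iint E\Delta s^{-2}dA$. The region $|s|\ge|z_0|/2$ contributes at most $2/|z_0|$ times the bound (7.2) at $z=0$. In the remaining disc $\bar\partial\chi_j=0$, and its contribution is at most a multiple of
$$\iint|s|^{-3/2}e^{-4t|z_0v|}dA\lesssim\int|v|^{-1/2}e^{-|yv|}dv\lesssim|y|^{-1/2}.$$
This proves (7.3).

Let $\xi\ne0$, and fix a small disc about $0$. Its exterior contributes $O(t^{-1}\log t)$ to $E_z(0)$. Inside it, $E\Delta=NW(QM)^{-1}$, and $QM$ is analytic and uniformly bounded. By (7.2),
$$N(0)^{-1}(E\Delta)(s)\,(QM)(0)=W(s)+O\big((|s|+t^{-1}\log t)\,|W(s)|\big).$$
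Here $\operatorname{tr}(\sigma_3W)=0$ and $|W|\lesssim|s|^{1/2}e^{-c_2t|v|}$ with $c_2>0$. Dividing by $s^2$ and integrating gives $O(t^{-1})$, which proves (7.4). ∎

For equal limits we need a finer estimate near $z_0=0$.

**Proposition 7.2.** *Let $q_+=q_-$, $\xi=0$ and $z_0\ne0$. Then $P_1/z_0$ is bounded and*
$$N(0)=I-\frac{P_1}{\sqrt{8t}\,z_0}+O(t^{-3/4}).$$

*Proof.* The functions $b,c,\bar\partial b,\bar\partial c$ vanish at $0$. So $b(s)=b'(0)s+b_1(s)$ with $|\nabla(b_1/s)|\lesssim|s|^{-1/2}$, and likewise for $c$. Thus $b/s$ and $c/s$ are Hölder of order $1/2$ near $0$. On the support of $W$ we obtain
$$\Big|\frac{W(s)}s-\frac{W^{pc}(s)}{z_0}\Big|\lesssim|s|^{-1/2}e^{-8t|pv|}+|s-z_0|^{-1/2}e^{-c_1t|s-z_0|^2}.$$
The integral of the right side is $O(t^{-3/4})$, by scaling and (C.2). Also $N=P+O(t^{-1/2}\log t)$ by (7.2), and $\iint|W^{pc}/z_0|\,dA\lesssim t^{-1/2}$. Therefore
$$N(0)-I=-\frac1\pi\iint\frac{NW}{s}dA=-\frac1{\pi z_0}\iint PW^{pc}dA+O(t^{-3/4}).$$
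Letting $z\to\infty$ in the Cauchy formula for $P$ shows that $\pi^{-1}\iint PW^{pc}dA=P_1/\sqrt{8t}$. ∎

## 8. Soliton resolution for the WKI equation

In this section $\pm$ is the sign of $y\neq0$.

### 8.1. Solitons and radiation

By (2.2) and (5.2), at $z=0$,
$$S=HN^{-1}\sigma_3NH^{-1},\qquad X=H(iN^{-1}N_z+y\sigma_3)H^{-1}-iH_zH^{-1},\tag{8.1}$$
and $H\sigma_3H^{-1}=S_\pm$. Let $S^{sol}$ and $X^{sol}$ be these expressions with $M$ in place of $N$. Put $D=M(0)H(0)^{-1}$ and $A=KP_1K^{-1}$.

Let $\xi\neq0$. For real $z$ near $0$,
$$Q=I+\frac{A}{\sqrt{8t}\,(z-z_0)}+O(t^{-1}),$$
and this expansion may be differentiated. Insert (7.1) in (8.1), using $N^{-1}N_z=(QM)^{-1}(QM)_z+N^{-1}E_zQM$. Proposition 7.1 then gives part (a) of the theorem below.

Let $\xi=0$ and $q_+=q_-$. Proposition 7.2 gives the expansion of $S$. It also gives
$$\partial_y\tfrac12\operatorname{tr}(S_+X)=1-2|N_{12}(0)|^2=1+\frac{\nu(z_0)}{4tz_0^2}+O(t^{-5/4}).$$
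By (4.1), $\frac12\operatorname{tr}(S_+X^{sol})$ has the same derivative without the error term. Integrating from the endpoints of $\mathcal I$, where (a) applies, gives part (b).

**Theorem 8.1.** *Let $q_0\in\mathcal D$ and $\xi\in[-\infty,\infty]\setminus\mathcal Z_0$. Then*
$$S=S^{sol}-\frac{D^{-1}[\sigma_3,A]D}{\sqrt{8t}\,z_0}+\mathcal R_1,\qquad X=X^{sol}-\frac{iD^{-1}AD}{\sqrt{8t}\,z_0^2}+\mathcal R_2,$$
*with the following bounds as $t\to+\infty$, uniformly for $z_0=-y/(4t)\in\mathcal I$.*

(a) *If $\xi\ne0$, then $\mathcal R_1$ and $\operatorname{tr}(S_\pm\mathcal R_2)$ are $O(t^{-1}\log t)$, and $\mathcal R_2=O(t^{-1/2})$.*

(b) *If $\xi=0$ and $q_+=q_-$, then $A/z_0$ is bounded, $\mathcal R_1=O(t^{-3/4})$ and $\operatorname{tr}(S_+\mathcal R_2)=O(t^{-1/4})$.*

Finitely many intervals $\mathcal I$ cover any cone whose stationary points avoid $\mathcal Z_0$. For the data of [9] we have $S_\pm=\sigma_3$ and $x=\frac12\operatorname{tr}(\sigma_3X)$. So part (a) determines $x$, and also $q=m/n$ wherever $n$ is bounded below, with error $O(t^{-1}\log t)$.

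### 8.2. The self-similar core

Take $\xi=0$, which Proposition 3.2(b) always allows. Then $M=I$. By (5.2), (7.1) and (A.4), for real $z$ near $0$,
$$\Psi=E\,e^{-i\lambda\sigma_3}\,Y_\pm(\zeta;r(z_0))\,\omega^{\sigma_3}\,\tilde G_\pm^{-1}.$$
At $z=0$ we have $\zeta=y/\sqrt{2t}$, and (4.2) gives
$$\omega=1+O(|z_0\log|z_0||),\qquad \omega'/\omega=i\nu'(z_0)\log|z_0|+O(1).$$
With $\Sigma_\pm$ and $\Lambda_\pm$ from Appendix A, evaluated at $(\zeta;r(z_0))$, formula (2.2) becomes
$$S=\tilde G_\pm\omega^{-\sigma_3}\Sigma_\pm\omega^{\sigma_3}\tilde G_\pm^{-1}+O(|E(0)-I|),$$
$$X=\sqrt{8t}\,\tilde G_\pm\omega^{-\sigma_3}\Lambda_\pm\omega^{\sigma_3}\tilde G_\pm^{-1}+i\frac{\omega'}{\omega}S_\pm+O(1+|E_z(0)|).$$
Replacing $\omega$ by $1$ and $r(z_0)$ by $r(0)$ turns the first terms into $S^{ss}$ and $X^{ss}$. By (A.5) and (7.2),
$$|S-S^{ss}|\lesssim\frac{|z_0|\big(|\log|z_0||+\log(2+|\zeta|)\big)}{1+|\zeta|}+\frac{\log t}{\sqrt t}\lesssim\frac{\log t}{\sqrt t},$$
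since $|\zeta|=\sqrt{8t}\,|z_0|$. For $|\zeta|\ge1$, (A.6) and (7.3) give
$$X-X^{ss}=-\nu'(z_0)\log|z_0|\;S_\pm+O\big(1+|\zeta|^{-1}\log t\big).\tag{8.2}$$
This is $O(\log t)$. Integrating $S-S^{ss}$ extends that bound to $|\zeta|\le1$.

Subtracting the values of (8.2) at $\zeta=\pm R$ yields
$$\int_{|y|\le R\sqrt{2t}}(S-S^{ss})\,dy=\tfrac12\nu'(0)(S_+-S_-)\log t+O(R^{-1}\log t)+O_R(1).$$
If the asymptotes are skew, then $S_+\ne S_-$, and $\nu'(0)\ne0$ by Proposition 3.2(c). A large fixed $R$ then gives a lower bound for $\sup|S-S^{ss}|$. We have proved the following theorem, whose last assertion follows from Proposition 2.1.

**Theorem 8.2.** *For every $q_0\in\mathcal D$ there is $\epsilon_0>0$ such that, uniformly for $|y|\le\epsilon_0t$,*
$$S=S^{ss}+O(t^{-1/2}\log t),\qquad X=X^{ss}+O(\log t).$$
*If the asymptotes of the initial curve are skew lines, then $\sup_{|y|\le\epsilon_0t}|S-S^{ss}|\gtrsim t^{-1/2}\log t$ for all large $t$. If $\inf n^{ss}<0$, which is a condition on $q_\pm$ alone, then $T_*<\infty$.*

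### 8.3. The whole line

Assume $\mathcal Z_0=\emptyset$. There are then finitely many eigenvalues, and their distinct real parts $\xi_1,\dots,\xi_J$ are nonzero. Let $(S_j,X_j)$ be $(S^{sol},X^{sol})$ for $\xi=\xi_j$, with $\xi_j$ in place of $z_0$ in $\delta$ and $H$. By Appendix B this is an exact multi-soliton of velocity $-4\xi_j$. Its background $q_j^\infty$ is $q_+$ if $\xi_j<0$ and $q_-$ if $\xi_j>0$. Write $S_j^\infty$ for the corresponding matrix, and put
$$\mathfrak n=\min\Big\{\inf n^{ss},\ \min_j\liminf_{t\to\infty}\inf_yn_j(y,t)\Big\}.$$

Fix a large $C$ and let $\Omega_j=\{y:|y+4\xi_jt|\le C\log t\}$. By (B.2), $S_j=S_j^\infty+O(t^{-1})$ outside $\Omega_j$. Cover $[-\infty,\infty]$ by finitely many intervals $\mathcal I$. Three kinds of region occur.

- In $|y|\le\epsilon_0t$, Theorem 8.2 applies.
- In $\Omega_j$ we have $|z_0-\xi_j|\lesssim t^{-1}\log t$. So Theorem 8.1 and (B.1) give $S-S_j=O(t^{-1/2})$ and $X-X_j=O(t^{-1/2})$.
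- Elsewhere, Theorem 8.1 and (B.2) give $S=S_\pm+O(t^{-1/2})$.

Outside the first region, $S^{ss}=S_\pm+O(t^{-1/2})$. This proves (8.3) below and shows that $\liminf_{t\to\infty}\inf_yn=\mathfrak n$.

Suppose $\mathfrak n>0$. For large $t$, the $(1,1)$ entries of $X$, $X^{ss}$ and $X_j$ increase with $y$ at rates bounded below. Compare the values of $y$ that give the same $x$ for the solution and for a model. In the core they differ by $O(\log t)$, and $|S^{ss}_y|\lesssim t^{-1/2}$. In $\Omega_j$ they differ by $O(t^{-1/2})$, and $|S_{j,y}|\lesssim1$.

By monotonicity, if $x$ comes from outside one of these regions, the corresponding model at $x$ equals its background up to $O(t^{-1/2})$. So at each $x$ at most one model differs from its background by more than $O(t^{-1/2})$, and the decomposition passes to $q=m/n$.

**Theorem 8.3.** *Let $q_0\in\mathcal D$ have no spectral singularities. Then, uniformly for $y\in\mathbb R$,*
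$$S=S^{ss}+\sum_{j=1}^J(S_j-S_j^\infty)+O(t^{-1/2}\log t).\tag{8.3}$$
*If $\mathfrak n<0$, then $T_*<\infty$. If $\mathfrak n>0$, the parametric solution is a single-valued solution of (1.2) for all large $t$, and*
$$\sup_{x\in\mathbb R}\Big|q(x,t)-q^{ss}(x,t)-\sum_{j=1}^J\big(q_j(x,t)-q_j^\infty\big)\Big|\lesssim t^{-1/2}\log t .$$
*Here $q^{ss}$ and $q_j$ are the solutions of (1.2) given by $(S^{ss},X^{ss})$ and $(S_j,X_j)$.*

**Remark 8.4.** Suppose that a single simple eigenvalue $z_k$ has real part $\xi_j$. By Appendix B, its contribution to $\mathfrak n$ is positive exactly when
$$\arctan|q_j^\infty|+2\arctan\frac{\operatorname{Im}z_k}{|\operatorname{Re}z_k|}<\frac\pi2 .$$
For zero background this is the smoothness condition of [3, 4].

**Remark 8.5.** Large steps force blow-up, whatever the spectrum. Fix $q_-$ and $\arg q_+$, and let $|q_+|\to\infty$. Then $S_+$ tends to a point of the equator $n=0$ different from $\pm S_-$. The limiting profile has $\beta\neq0$. By (A.4) and the expansion of $P$, it winds around that point at distance $2|\beta|/\zeta+O(\zeta^{-2})$, so it takes values with $n<0$. By continuity, $\inf n^{ss}<0$ once $|q_+|$ is large, and Theorem 8.2 applies.

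**Remark 8.6.** We do not describe the rays $z_0\in\mathcal Z_0$ or decide the case $\mathfrak n=0$. When $\mathfrak n>0$, we do not exclude a loss of the graph property at intermediate times.

## Appendix A: The parabolic cylinder model problem

This is the classical model of [5, 25], in our normalization. For $\rho$ in a compact set, let $\nu=-\frac1{2\pi}\log(1+|\rho|^2)$ and define $\beta$ by (6.2). The identity $|\Gamma(1+i\nu)|^2=\pi\nu/\sinh\pi\nu$ gives $|\beta|^2=-\nu$. Consider
$$\phi'=\Big(-\frac{i\zeta}2\sigma_3+\beta\sigma_+-\bar\beta\sigma_-\Big)\phi .\tag{A.1}$$
With $w_1=e^{-3\pi i/4}\zeta$ and $w_2=e^{-\pi i/4}\zeta$, the recurrences for $D_p$ [26] give the solutions
$$\phi_1=e^{-3\pi\nu/4}\begin{pmatrix}D_{i\nu}(w_1)\\-i\bar\beta e^{-3\pi i/4}D_{i\nu-1}(w_1)\end{pmatrix},\qquad \phi_2=e^{\pi\nu/4}\begin{pmatrix}-i\beta e^{-\pi i/4}D_{-i\nu-1}(w_2)\\ D_{-i\nu}(w_2)\end{pmatrix}.\tag{A.2}$$
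Recall that $D_p(w)w^{-p}e^{w^2/4}=1+O(w^{-2})$ in closed subsectors of $|\arg w|<3\pi/4$. This is uniform for complex $p$ in compact sets, so it can be differentiated in $p$ and in $w$.

It follows that $\det(\phi_1,\phi_2)=1$. On $\mathbb R$, inner products of solutions are constant, and $|\phi_2|^2=1$, $|\phi_1|^2=1+|\rho|^2$. Evaluating at $\zeta=0$, where $D_p(0)D_{p-1}(0)=\sqrt{\pi/2}/\Gamma(1-p)$, gives $\phi_2^*\phi_1=\rho$. Hence
$$Y_+=(\phi_1-\rho\phi_2,\ \phi_2),\qquad Y_-=\Big(\phi_1,\ \phi_2-\frac{\bar\rho}{1+|\rho|^2}\phi_1\Big)\tag{A.3}$$
have orthogonal columns on $\mathbb R$. With $h=\zeta^{-i\nu}e^{i\zeta^2/4}$ and $0\le\arg\zeta\le\pi$, define
$$P=\Big(\phi_1-\chi_1\rho\phi_2,\ \phi_2-\chi_2\frac{\bar\rho}{1+|\rho|^2}\phi_1\Big)h^{\sigma_3}.$$
This matrix lies in $SU(2)$ on $\mathbb R\setminus\{0\}$, so it extends by reflection without a jump. Differentiation gives (6.1).

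The expansion $P=I+P_1/\zeta+O(\zeta^{-2})$ follows from (A.2). Where $\chi_1=1$, one uses that $\phi_1-\rho\phi_2$ is the Schwarz reflection of $\phi_2$, and similarly where $\chi_2=1$. In the transition sectors the cutoff terms are exponentially small. Directly from the definitions,
$$P=Y_\pm h^{\sigma_3}\ \ (\pm\zeta>0),\qquad Y_\pm(\zeta;e^{2i\lambda}\rho)=e^{-i\lambda\sigma_3}Y_\pm(\zeta;\rho)e^{i\lambda\sigma_3}.\tag{A.4}$$

Put $\Sigma_\pm=Y_\pm^{-1}\sigma_3Y_\pm$ and $\Lambda_\pm=iY_\pm^{-1}Y_\pm'$. For real $|\zeta|\ge1$, the bounds $P-I=O(\zeta^{-1})$ and $P'=O(\zeta^{-2})$ persist under differentiation in $\rho$. So (A.4) gives
$$|\Sigma_\pm-\sigma_3|\lesssim\frac1{1+|\zeta|},\qquad|\nabla_\rho\Sigma_\pm|\lesssim\frac{\log(2+|\zeta|)}{1+|\zeta|}\qquad(\pm\zeta\ge0),\tag{A.5}$$
$$\Lambda_\pm=\Big(\frac\zeta2-\frac\nu\zeta\Big)\sigma_3+O(\zeta^{-2}),\qquad|\nabla_\rho\Lambda_\pm|\lesssim\frac1{|\zeta|}\qquad(\pm\zeta\ge1).\tag{A.6}$$

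## Appendix B: Meromorphic solutions

**Proposition B.1.** *Problem 6.1 has a unique solution. It satisfies $\det M=1$, $M\in SU(2)$ on $\mathbb R$, and $|M^{\pm1}|\le1/|a_\xi|$ in $\mathbb C^+$. For finite $\xi$, let $M_\xi$ be the solution obtained with $\xi$ in place of $z_0$ in $\delta$. Then*
$$M-M_\xi=O(|z_0-\xi|)\quad\text{in a neighbourhood of }z=0.\tag{B.1}$$
*For some $L,c_3>0$, the off-diagonal entries of $M(0)$ and $M_\xi(0)$ are*
$$O\big((t+|y|)^Le^{-c_3|y+4\xi t|}\big).\tag{B.2}$$

*Proof.* For each row, (5.3) and its reflection form a square linear system for the principal parts. Suppose a row $v$ satisfies them and vanishes at infinity. The triangular factors cancel in $v(z)v(\bar z)^*$, so this function is entire and hence zero. On $\mathbb R$ it equals $|v|^2$, so $v=0$.

This proves existence and uniqueness, and uniqueness gives the symmetry. Liouville's theorem gives $\det M=1$. The bound is the maximum principle for $a_\xi M$.

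Let $\psi$ be a fixed cutoff equal to one near the poles in $\mathbb C^+$, and extend all modifications below by reflection. Let $\gamma$ be the logarithm of the ratio of the two functions $\delta$, so $\gamma=O(|z_0-\xi|)$ on the support of $\psi$. The matrix $M_\xi e^{\psi\gamma\sigma_3}M^{-1}$ has no poles, and its $\bar\partial$-derivative is $O(|z_0-\xi|)$ with compact support. Cauchy's formula gives (B.1).

Next, $|e^{2i\theta(z_k)}|=e^{-2(y+4\xi t)\operatorname{Im}z_k}$. If $y+4\xi t\ge0$, the principal parts $\Pi$ of $b_k\delta^2e^{2i\theta}/a$ obey (B.2) on the support of $\bar\partial\psi$. Applying Cauchy's formula to $M(I-\psi\Pi\sigma_-)$ gives the claim.

If $y+4\xi t<0$, use $Ma_\xi^{\sigma_3}$ instead. It satisfies (5.3) with $\sigma_+$ in place of $\sigma_-$ and with the coefficient $a\,e^{-2i\theta}/(a_\xi^2b_k\delta^2)$, so the same argument applies. ∎

For $M_\xi$, the function $b_k\delta^2/a$ does not depend on $(y,t)$. The standard dressing argument [22] therefore shows that $M_\xi e^{-i\theta\sigma_3}$ solves (2.1) with the potential $2i\lim_{z\to\infty} z(M_\xi)_{12}$. This potential is bounded by Proposition B.1. So $(S_j,X_j)$ is an exact solution with $|S_{j,y}|\lesssim1$.

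For one simple pole $z_k$,
$$M_\xi=\Big(I+\frac{z_k-\bar z_k}{z-z_k}\Pi_k\Big)\operatorname{diag}\Big(1,\frac{z-z_k}{z-\bar z_k}\Big),$$
where $\Pi_k$ is the orthogonal projection with kernel spanned by $\big(z_k-\bar z_k,\,-\operatorname{Res}_{z_k}(b_k\delta^2e^{2i\theta}/a)\big)^T$. On every half-plane $t\ge t_0$ this residue takes all nonzero values.

Up to a diagonal factor, $M_\xi(0)$ is thus a rotation through $2\arg z_k$ about an arbitrary non-vertical axis. Hence the values of $S_j$ are dense in the spherical cap of radius $2\arctan(\operatorname{Im}z_k/|\operatorname{Re}z_k|)$ about $S_j^\infty$. This proves Remark 8.4.

## Appendix C: Detailed calculations for the pure $\bar\partial$-problem

**Lemma C.1.** *Let $\mathcal C=\{s=p+iv:|v|\le|p|\cot\epsilon\}$. Uniformly for $w\in\mathbb C$ and $p_0\in\mathbb R$,*
$$\iint_{\mathcal C}\frac{e^{-8|pv|}}{|s-w|}dA\lesssim\frac{\log(2+|w|)}{1+|w|},\qquad\iint_{\mathbb C}\frac{\log(2+|s|^{-1})e^{-c_1|s|^2}}{|s-w|}dA\lesssim\frac1{1+|w|},\tag{C.1}$$
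$$\iint_{\mathcal C}|p-p_0|^{-1/2}e^{-8|pv|}dA\lesssim1.\tag{C.2}$$

*Proof.* For fixed $p$, the integral of $e^{-8|pv|}$ over the section of $\mathcal C$ is $O(1/(1+|p|))$. This gives (C.2).

In the first integral of (C.1), consider the region $|s-w|\ge(1+|w|)/2$. There $|s-w|\gtrsim1+|w|+|p|$, so this region contributes at most a multiple of
$$\int\frac{dp}{(1+|p|)(1+|w|+|p|)}\lesssim\frac{\log(2+|w|)}{1+|w|}.$$
The remaining disc contributes $O(1)$ if $|w|\le2$. If $|w|>2$, then $|p|\gtrsim|w|$ on its intersection with $\mathcal C$. Integrating first in $p$ bounds its contribution by a multiple of
$$\int e^{-c_4|wv|}\log\Big(2+\frac{|w|}{|v-\operatorname{Im}w|}\Big)dv\lesssim\frac{\log|w|}{|w|},$$
where $c_4>0$. The same splitting gives the second bound in (C.1), since its numerator lies in $L^1\cap L^3$ and decays rapidly. ∎
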